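# How many roots compute the homotopy type of a log scheme?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carchedi, Scherotzke, Sibilla and Talpo proved that the tower of root stacks of a log scheme computes its Kummer étale homotopy type after profinite completion. We make this comparison effective, with an explicit rate that does not depend on the log scheme. For cohomology the rate is optimal: all classes of degree $d$ with $\mathbb Z/e$ coefficients, on all log schemes, descend to the $N$-th root stack if and only if $e$ divides $\binom N1,\dots,\binom Nd$. For quasi-compact quasi-separated log schemes we also replace profinite completion by protruncation, and we show that protruncation cannot be removed.

## 1. Introduction

Let $X$ be a fine saturated (fs) log scheme. Write $X_n=\sqrt[n]{X}$ for its $n$-th root stack and $X_\infty=\varprojlim X_n$ for its infinite root stack. Indices are ordered by divisibility. We say that $X$ has *rank* $\le r$ if all stalks of $\overline M_X^{\rm gp}$ have rank $\le r$.

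For a stack or topos $Y$ and a space $V$, let $\operatorname{Map}(Y,V)$ be the space of global sections of the constant sheaf $V$. On stacks we use the étale topology. The functor $V\mapsto\operatorname{Map}(Y,V)$ is the homotopy type, or shape, of $Y$ [C].

### Known results

There are five models for the homotopy type of $X$:

1. the Kummer étale topos $X_{\text{két}}$;
2. the stack $X_\infty$;
3. the pro-system $(X_n)_n$;
4. the site of representable étale maps to $X_\infty$;
5. for $X$ locally of finite type over $\mathbb C$, the Kato–Nakayama space $X^{\log}$.

Talpo and Vistoli [TV] compared (1) and (4). Carchedi, Scherotzke, Sibilla and Talpo compared (3) and (5) after profinite completion [CSST1]. They then proved that all five models agree after profinite completion [CSST2, Theorem A], and that (1), (2) and (4) agree after protruncation.

Thus for every truncated space $V$ there is a comparison map
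$$c_V:\ \varinjlim_n\operatorname{Map}(X_n,V)\longrightarrow \operatorname{Map}(X_\infty,V)\simeq\operatorname{Map}(X_{\text{két}},V),$$
and $c_V$ is known to be an equivalence when $V$ is $\pi$-finite. To my knowledge this is the best previous result. It gives no explicit bound on the order of the roots needed. For finite covers, which are the case of degree one, an explicit descent to a root stack is due to Olsson; see [T, §2.5].

### New results

For integers $e,d\ge1$ put
$$\nu(e,d)=e\prod_{p\mid e}p^{\lfloor\log_p d\rfloor}.$$
For a prime $p$, the number $\nu(p,d)$ is the least power of $p$ greater than $d$.

**Theorem A (effective comparison).** *Let $V$ be a $d$-truncated space. Suppose that $\pi_k(V,v)$ has exponent dividing $e_k$ for all $v$ and $1\le k\le d$. Put*
$$N=\prod_{k=1}^d\nu(e_k,k).$$
*The following hold for every fs log scheme $X$.*

1. *Let $n\ge1$ and $j\ge0$. Take a map $S^{j-1}\to\operatorname{Map}(X_n,V)$ and an extension $D^j\to\operatorname{Map}(X_{\text{két}},V)$ of its image. Then the extension lifts to $\operatorname{Map}(X_{nN},V)$, up to homotopy relative to $S^{j-1}$. In particular, every map $X_{\text{két}}\to V$ comes from $X_N$, and two maps $X_n\to V$ that become homotopic on $X_{\text{két}}$ are homotopic on $X_{nN}$.*
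2. *The map $\operatorname{Map}(X_{N^d},V)\to\operatorname{Map}(X_{\text{két}},V)$ has a section up to homotopy.*
3. *The map $c_V$ is an equivalence.*

*If $X$ has rank $\le r$, where $r\ge1$, each factor $\nu(e_k,k)$ may be replaced by $\nu(e_k,\min(k,r))$.*

There is no finiteness or characteristic assumption on $X$, and the homotopy groups of $V$ may be infinite. Part (3) contains the known $\pi$-finite case. If $X$ is of finite type over $\mathbb C$ and $V$ is $\pi$-finite, then by [CSST1] the theorem also holds with $X^{\log}$ in place of $X_{\text{két}}$.

**Theorem B (the optimal constant).** *Let $e,d\ge1$.*

1. *Suppose $\nu(e,d)\mid N$. For every fs log scheme $X$ and every étale sheaf $F$ of $\mathbb Z/e$-modules on $X$, the map $H^i(X_N,F)\to H^i(X_{\text{két}},F)$ is split surjective for $i\le d$, naturally in $F$. If $X$ has rank $\le d$, then $R\Gamma(X_{\text{két}},F)$ is a direct summand of $R\Gamma(X_N,F)$.*
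2. *There are a quasi-affine complex variety $X$ with an fs log structure and a class $\alpha\in H^d(X_{\text{két}},\mathbb Z/e)$ such that $\alpha$ comes from $X_N$ if and only if $\nu(e,d)\mid N$.*

For example, $p$-th roots compute all mod $p$ classes of degree $d$ exactly when $d<p$. Part (2) shows that the constant of Theorem A(1) is optimal for every $V=K(\mathbb Z/e,d)$. I do not claim that it is optimal for other $V$.

**Theorem C (removing the profinite completion).** *If $X$ is quasi-compact and quasi-separated (qcqs), then $c_V$ is an equivalence for every truncated space $V$. Hence models (1)–(4) agree after protruncation. This fails without quasi-compactness. Without protruncation, the comparison between (2) and (3) fails even for the standard log point over $\mathbb C$.*

Protruncation is strictly finer than profinite completion. For instance, it gives the circle for a nodal cubic, rather than the profinite circle [H].

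### Method

The cohomology of a lattice in degrees $\le d$ is computed by polynomial cochains of degree $\le d$. Modulo $e$, such polynomials have period $\nu(e,d)$, so they are already cochains on a finite quotient. We globalize this by building polynomial cochains on $X_N$ from a two-term complex of sheaves.

Polynomial cochains appear in Ekedahl's work [E]. The idea of recovering log cohomology from a two-term complex by a binomial construction is due, in the Betti setting, to Kubrak, Shuklin and Zakharov [KSZ]. The lattice diagram in §5 was suggested by Beilinson's description of truncated group rings [DG, §3]. The positive part of Theorem C follows the pattern of [H, Proposition 2.2].

## 2. Root stacks near a point

### Conventions

Sheaves on a stack $\mathcal Y$ are sheaves on its big étale site of affine schemes, subject to a sufficiently large cardinality bound. We often omit pullbacks from the notation.

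A *point* $y$ of $\mathcal Y$ is a map $T\to\mathcal Y$ with $T$ affine, together with a geometric point $t:\operatorname{Spec}\kappa\to T$ with $\kappa$ algebraically closed. The stalk $F_y$ is the colimit of $F$ over the affine étale neighbourhoods of $t$. Stalks detect equivalences of truncated sheaves.

Call $F$ *small* if its restriction to each affine $T\to\mathcal Y$ is pulled back from the small étale site of $T$. Constant sheaves are small. Smallness is preserved by pullback, finite limits and truncation.

For a profinite set $S=\varprojlim S_i$ and a truncated space $V$, put $C(S,V)=\varinjlim\operatorname{Map}(S_i,V)$. For a profinite group $G$ with nerve $G^\bullet$, put $C(BG,V)=\operatorname{Tot}C(G^\bullet,V)$.

We use three standard facts.

**(F1)** Totalization commutes with filtered colimits of uniformly truncated cosimplicial spaces. In particular $C(BG,V)=\varinjlim_U\operatorname{Map}(B(G/U),V)$, where $U$ runs over the open normal subgroups. On a qcqs scheme, global sections commute with filtered colimits of uniformly truncated étale sheaves [SAG, A.2.3.1].

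**(F2)** Let $Z=\varprojlim Z_i$ be a cofiltered limit of qcqs $T$-schemes with affine transition maps, and let $F$ be a truncated étale sheaf on $T$. Then $\Gamma(Z,F)=\varinjlim\Gamma(Z_i,F)$. Indeed, as in [SGA4, VII.5], the finitely presented étale site of $Z$ is the colimit of those of the $Z_i$, and the colimit presheaf is a sheaf by (F1).

**(F3)** Let $T$ have a chart by a sharp fs monoid $P$. For $m\le\infty$, with $\frac1\infty P=\bigcup_m\frac1mP$, put
$$T^{1/m}=T\times_{\operatorname{Spec}\mathbb Z[P]}\operatorname{Spec}\mathbb Z[\tfrac1mP].$$
Then $T_m$ is the fpqc quotient $[T^{1/m}/\mu_m(P)]$, where $\mu_m(P)$ is Cartier dual to $\frac1mP^{\rm gp}/P^{\rm gp}$. See [BV, §4] and [TV, Corollary 3.13].

**Lemma 2.1.** *Let $g:Z\to T$ be an integral morphism of affine schemes and $F$ a truncated étale sheaf on $T$.*

1. *For a geometric point $t$, we have $(g_*g^*F)_t=C(Z(t),F_t)$, where $Z(t)$ is the profinite set of lifts of $t$.*
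2. *If $g$ is surjective, then $F$ satisfies descent along $g$.*

*Consequently, small truncated sheaves on a stack satisfy descent along representable integral surjections.*

*Proof.* By (F2), part (1) reduces to the case where $g$ is finite and $T$ is strictly local. Then $Z$ is a disjoint union of strictly local schemes indexed by $Z(t)$, and the formula follows.

For (2), map $F$ to the totalization of its direct images from the Čech nerve of $g$. By (1) and (F1), the stalk of this map is
$$F_t\to\operatorname{Tot}C(Z(t)^{\bullet+1},F_t).$$
It is an equivalence, because a point of $Z(t)$ gives an extra degeneracy.

For a stack, take the limit of (2) over the affine schemes mapping to it. ∎

Fix $n$, and let $q_m:X_{nm}\to X_n$ be the projection, for $m\le\infty$. A point $y=(T,t)$ of $X_n$ gives $T$ an fs log structure with characteristic sheaf $\frac1n\overline M_X|_T$. By the definition of root stacks, $T\times_{X_n}X_{nm}=T_m$. Put
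$$I_y=\operatorname{Hom}\Big(\overline M_{T,t}^{\rm gp},\ \varprojlim_m\mu_m(\kappa)\Big)\cong\prod_{\ell\ne\operatorname{char}\kappa}\mathbb Z_\ell^{\,r},$$
where $r$ is the rank at $t$. We interpret $I_y/\infty$ as $I_y$.

**Proposition 2.2.** *For a small truncated sheaf $F$ on $X_n$ and $m\le\infty$,*
$$(q_{m*}F)_y\simeq C(B(I_y/m),F_y),$$
*naturally in $F$ and $m$. For a small abelian sheaf $F$, we have $(R^iq_{m*}F)_y=H^i(I_y/m,F_y)$, with trivial action on $F_y$. This is compatible with cup products.*

*Proof.* After shrinking $T$, choose a chart by $P=\overline M_{T,t}$. By (F3), the map $T^{1/m}\to T_m$ is an integral surjection with Čech nerve $T^{1/m}\times\mu_m(P)^\bullet$. Each term of this nerve is integral over $T$.

Every nonzero element of $P$ vanishes at $t$, so $t$ has exactly one lift to $T^{1/m}$. Also $\mu_m(P)(\kappa)=I_y/m$. Hence the lifts of $t$ to the Čech nerve form the nerve of $I_y/m$. Lemma 2.1 and (F1) give the first formula.

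The second formula is the case of Eilenberg–Mac Lane sheaves. It identifies the Čech cochains of this cover with continuous group cochains, so it respects cup products. ∎

For constant coefficients, the next statement is the comparison of (1) and (2) in [CSST2]. We include a direct proof.

**Proposition 2.3.** *For a truncated étale sheaf $F$ on $X$, there is a natural equivalence $\Gamma(X_{\text{két}},F)\simeq\Gamma(X_\infty,F)$.*

*Proof.* We first recall the comparison morphism of [TV, §6]. A $T$-point of $X_\infty$ is a saturated log structure $\mathcal N$ on $T$, with a log morphism $(T,\mathcal N)\to X$ that identifies $\overline{\mathcal N}$ with $\frac1\infty\overline M_X|_T$. If $U\to X$ is Kummer étale, the lifts of this point to $U_\infty$ are the $X$-morphisms $(T,\mathcal N)\to U$. Hence $U\mapsto U_\infty$ preserves finite limits.

This functor also sends covers to étale-locally surjective families, because sections of $\mathcal N$ locally have roots of every invertible order. It therefore defines a geometric morphism $\rho$ from sheaves on $X_\infty$ to sheaves on $X_{\text{két}}$.

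It suffices to check that $F\to\rho_*\rho^*F$ is an equivalence at the log geometric point over each geometric point $x$ of $X$ [I, §4]. Choose a chart by $P=\overline M_{X,x}$ near $x$. A cofinal system of Kummer étale neighbourhoods consists of the strict étale neighbourhoods of the unique lift of $x$ to $X^{1/m}$, for $m$ invertible at $x$.

The infinite root stack of $X^{1/m}$ is the quotient of $X^{1/\infty}$ by the subgroup $\mu_\infty(\frac1mP)$ of $\mu_\infty(P)$. The geometric points of this subgroup form $mI_x$. By Proposition 2.2 and (F1), the stalk of $\rho_*\rho^*F$ is
$$\varinjlim_m C(B(mI_x),F_x)=\operatorname{Tot}\varinjlim_m C((mI_x)^\bullet,F_x)=F_x,$$
since $\bigcap_m mI_x=0$. ∎

**Proof of the positive part of Theorem C.** Take $n=1$ and let $V$ be truncated. By Proposition 2.2 and (F1), the map $\varinjlim_m q_{m*}V\to q_{\infty*}V$ is an equivalence on stalks. Restrict it to the small étale site of $X$ and take global sections. Since $X$ is qcqs, (F1) and Proposition 2.3 show that $c_V$ is an equivalence. ∎

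The two counterexamples in Theorem C are given in §6.

## 3. Polynomial cochains and the splitting theorem

We begin with the classical period of the binomial coefficients [Z].

**Lemma 3.1.** *The following are equivalent:*

- (a) $\nu(e,d)\mid N$;
- (b) $e\mid\binom Nj$ *for* $1\le j\le d$;
- (c) *the function $x\mapsto\binom xd \bmod e$ on $\mathbb Z$ is $N$-periodic;*
- (d) *the functions $x\mapsto\binom xj\bmod e$ are $N$-periodic for all $j\le d$.*

*Proof.* Taking differences shows that (c) is equivalent to (d). Evaluating at $0$ shows that (d) implies (b), and Vandermonde's identity gives the converse.

Let $p\mid e$. The identity $j\binom Nj=N\binom{N-1}{j-1}$ gives $v_p\binom Nj\ge v_p(N)-v_p(j)$. So (a) implies (b).

Assume (b). Put $i=\min(v_p(N),\lfloor\log_pd\rfloor)$ and $j=p^i$. Then $\binom{N-1}{j-1}=\prod_{0<l<j}\frac{N-l}{l}$ is a $p$-adic unit. Thus
$$v_p(N)-i=v_p\tbinom Nj\ge v_p(e)>0.$$
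This forces $i=\lfloor\log_pd\rfloor$, and (a) follows. ∎

Fix a prime $p$ and $a\ge1$, and put
$$\Lambda=\mathbb Z/p^a,\qquad R=\mathbb Z/p^b,\qquad p^b=\nu(p^a,d).$$

A *pointed module* is an $R$-module $E$ with an element $u$. The set
$$S(E)=\{\varphi\in\operatorname{Hom}_R(E,R):\varphi(u)=1\}$$
is profinite. The profinite group $S_0(E)=\operatorname{Hom}_R(E/Ru,R)$ acts on it by translation.

Let $\Phi(E)$ be the ring of locally constant functions $S(E)\to\Lambda$. Let $\Phi_d(E)\subset\Phi(E)$ consist of the functions of degree $\le d$. These are the $f$ such that
$$\Delta_{h_0}\cdots\Delta_{h_d}f=0\quad\text{for all }h_0,\dots,h_d\in S_0(E),$$
where $\Delta_hf(\varphi)=f(\varphi+h)-f(\varphi)$.

Both $\Phi$ and $\Phi_d$ are covariant functors of pointed modules, and both commute with filtered colimits. For $\Phi$, this holds because $S$ turns filtered colimits into cofiltered limits. For $\Phi_d$, note in addition that the iterated difference is a locally constant function on $S(E)\times S_0(E)^{d+1}$. If it vanishes in the limit, then by compactness it vanishes at some stage.

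There is a natural additive map
$$\iota:E\to\Phi(E),\qquad \iota(v)(\varphi)=\varphi(v)\bmod p^a,$$
and $\iota(u)=1$.

Let $K=[K^0\to K^1]$ be a complex of $R$-modules with a cocycle $u\in K^0$. The Dold–Kan correspondence gives a cosimplicial pointed module with terms $K^0\oplus(K^1)^k$. Apply $\Phi$ or $\Phi_d$ termwise, and denote the associated cochain complexes by $\Phi[K]$ and $\Phi_d[K]$. The first is a differential graded algebra under the Alexander–Whitney product, and the second is a subcomplex.

**Lemma 3.2.** *Suppose that $H^0(K)$ is free on $u$ and $H^1(K)$ is free on $\xi_1,\dots,\xi_s$.*

1. *We have $H^i(\Phi_d[K])=0$ for $i>d$.*
2. *For $i\le d$, the $\Lambda$-module $H^i(\Phi_d[K])$ has a basis whose image in $H^i(\Phi[K])$ is the family of products $\iota(\xi_{j_1})\cdots\iota(\xi_{j_i})$ with $j_1<\dots<j_i$.*
3. *If $s=0$, then $\Lambda\to\Phi[K]$ is a quasi-isomorphism.*

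*Proof.* Put $H=H^1(K)$. Since $R$ is self-injective and $H$ is projective, $K$ is the direct sum of $Ru\oplus H[-1]$ and a contractible complex.

The Dold–Kan correspondence turns the resulting deformation retraction into a cosimplicial homotopy consisting of pointed maps. Any functor applied termwise preserves cosimplicial homotopies. We may therefore assume that $K=Ru\oplus H[-1]$.

Now $\Phi[K]$ is the standard cochain complex of the group $\operatorname{Hom}_R(H,R)=L/p^b$, where $L=\mathbb Z^s$. The classes $\iota(\xi_j)$ are the coordinate functions. This proves (3).

Let $\operatorname{Pol}_j(L^k)$ be the module of $\Lambda$-valued functions of degree $\le j$ on $L^k$. By Newton interpolation, $\operatorname{Pol}_d(L^k)$ is spanned by the products $\prod_l\binom{x_l}{j_l}$ with $\sum j_l\le d$. By Lemma 3.1, these all factor through $(L/p^b)^k$. Hence
$$\Phi_d[K]=\operatorname{Pol}_d(L^\bullet).$$

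The module $\operatorname{Pol}_j(L^k)$ is dual to $\Lambda[L^k]/\mathfrak a^{j+1}$, where $\mathfrak a$ is the augmentation ideal. The associated graded ring of $\Lambda[L^k]$ is $A^{\otimes k}$, with $A=\operatorname{Sym}_\Lambda(L\otimes\Lambda)$. Thus the complex $\operatorname{Pol}_j/\operatorname{Pol}_{j-1}$ is dual to the weight $j$ part of the bar complex of $A$.

By the Koszul resolution, $\operatorname{Ext}_A^*(\Lambda,\Lambda)$ is the exterior algebra on the coordinate functions, each of degree and weight one. So $\operatorname{Pol}_j/\operatorname{Pol}_{j-1}$ has cohomology only in degree $j$, with basis the cup products of $j$ distinct coordinates. These products are already cocycles in $\operatorname{Pol}_j$. All connecting maps therefore vanish, and (1) and (2) follow by induction on $j$. ∎

**Theorem 3.3.** *Let $F$ be a small sheaf of $\mathbb Z/e$-modules on $X_n$, and suppose $\nu(e,d)\mid N$. Then the canonical map $\tau_{\le d}Rq_{\infty*}F\to Rq_{\infty*}F$ factors in the derived category, naturally in $F$, as*
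$$\tau_{\le d}Rq_{\infty*}F\longrightarrow Rq_{N*}F\longrightarrow Rq_{\infty*}F,$$
*where the second arrow is pullback.*

*Proof.* Decomposing $F$ into primary parts, we may assume $e=p^a$. With the notation above, $p^b\mid N$.

Extend $\Phi$ and $\Phi_d$ to sheaves of pointed modules by applying them to sections and sheafifying. These operations commute with stalks, because the functors commute with filtered colimits.

On $X_{nN}$, embed the constant sheaf $R$ in an injective sheaf $\mathcal J$ of $R$-modules. Put
$$Q=[\mathcal J\to\mathcal J/R],\qquad K=q_{N*}Q,$$
both pointed by $1$. Lemma 3.2(3), applied on stalks, shows that $\Lambda\to\Phi[Q]$ is a quasi-isomorphism of sheaves of differential graded algebras.

By Proposition 2.2, we have $\mathcal H^0(K)=R$, and $\mathcal H^1(K)=R^1q_{N*}R$ has stalks
$$\operatorname{Hom}(I_y/N,R)=\operatorname{Hom}(I_y,R).$$
These are finite free $R$-modules; they are zero at points of characteristic $p$. So Lemma 3.2 applies to every stalk of $K$.

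Put $\mathcal P=\Phi_d[K]$, and consider
$$\mathcal P\longrightarrow\Phi[K]\longrightarrow q_{N*}\Phi[Q]\longrightarrow Rq_{N*}\Phi[Q]\simeq Rq_{N*}\Lambda\longrightarrow Rq_{\infty*}\Lambda .$$
All arrows after the first are multiplicative on cohomology sheaves. On $Q$, the map $\iota$ represents the reduction $R\to\Lambda$. By naturality of $\iota$, the composite sends $\iota(\xi)$, for $\xi\in\operatorname{Hom}(I_y,R)$, to the reduction of $\xi$ in $H^1(I_y,\Lambda)$.

A basis of $\operatorname{Hom}(I_y,R)$ reduces to a basis of $H^1(I_y,\Lambda)$, and $H^*(I_y,\Lambda)$ is the exterior algebra on $H^1$. Lemma 3.2 therefore shows that the composite identifies $\mathcal P$ with $\tau_{\le d}Rq_{\infty*}\Lambda$.

Finally, form
$$\mathcal P\otimes^L_\Lambda F\longrightarrow Rq_{N*}\Lambda\otimes^L_\Lambda F\longrightarrow Rq_{N*}F\longrightarrow Rq_{\infty*}F.$$
The cohomology sheaves of $\mathcal P$ are flat and vanish outside $[0,d]$. So $\mathcal P\otimes^L_\Lambda F$ has cohomology sheaves $\mathcal H^i(\mathcal P)\otimes F$. For $i\le d$, the composite induces on stalks the natural map
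$$H^i(I_y,\Lambda)\otimes F_y\to H^i(I_y,F_y).$$
This is an isomorphism, since the Koszul complex of a trivial module has zero differentials. Hence the composite identifies $\mathcal P\otimes^L_\Lambda F$ with $\tau_{\le d}Rq_{\infty*}F$. ∎

**Remark 3.4.** Suppose that $X$ has rank $\le r$, with $r\ge1$. Then $R^iq_{\infty*}F=0$ for $i>r$, by Proposition 2.2. So Theorem 3.3 holds whenever $\nu(e,\min(d,r))\mid N$.

**Proof of Theorem B(1).** Apply $R\Gamma(X,-)$ to Theorem 3.3 with $n=1$, and use Proposition 2.3. Truncation does not change cohomology in degrees $\le d$. If $X$ has rank $\le d$, it changes nothing at all, by Remark 3.4. ∎

## 4. Proof of Theorem A

**Proposition 4.1.** *Let $\mathcal V$ be a small $d$-truncated sheaf on $X_n$. Suppose that, for $1\le k\le d$, all $k$-th homotopy groups of all its stalks have exponent dividing $e_k$. Put $N=\prod_k\nu(e_k,k)$. Then*
$$\pi_0\Gamma(X_{nN},\mathcal V)\to\pi_0\Gamma(X_\infty,\mathcal V)$$
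*is surjective.*

*Proof.* Let $\sigma$ be a section over $X_\infty$, and let $\sigma_k$ be its image in $\tau_{\le k}\mathcal V$. We show by induction that $\sigma_k$ descends, up to homotopy, to level $n\prod_{1\le i\le k}\nu(e_i,i)$.

For a set $S$ we have $C(BI_y,S)=S$. So $\sigma_0$ descends to $X_n$, by Proposition 2.2.

Suppose that $\sigma_{k-1}$ descends to a section $s$ over $X_{n'}$, and fix a homotopy between $s|_{X_\infty}$ and $\sigma_{k-1}$. Let $\mathcal W$ be the fibre of $\tau_{\le k}\mathcal V\to\tau_{\le k-1}\mathcal V$ over $s$. This is a small sheaf on $X_{n'}$. Its stalks have the form $K(\Pi,k)$, where $\Pi$ has exponent dividing $e_k$.

The section $\sigma_k$ and the chosen homotopy give a section of $\mathcal W$ over $X_\infty$. It suffices to descend it to $X_{n'\nu}$, where $\nu=\nu(e_k,k)$. From now on the maps $q_m$ have target $X_{n'}$.

*The case $k=1$.* Here $\nu=e_1$. Every continuous homomorphism $I_y\to\Pi$ factors through $I_y/\nu$, so
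$$C(B(I_y/\nu),B\Pi)\simeq C(BI_y,B\Pi).$$
By Proposition 2.2, $q_{\nu*}\mathcal W\to q_{\infty*}\mathcal W$ is an equivalence. The section therefore descends.

*The case $k\ge2$.* The sheaf $\mathcal W$ is a $k$-gerbe, banded by a small sheaf $F$ of $\mathbb Z/e_k$-modules. By the classification of gerbes [HTT, §7.2.2], it is the sheaf of nullhomotopies of a section $o$ of $K(F,k+1)$.

For a complex $\mathcal C$ in degrees $\ge0$ with a map $F\to\mathcal C$, let $Z(\mathcal C)$ be the space of paths from the image of $o$ to $0$ in
$$\Omega^\infty\big(R\Gamma(X_{n'},\mathcal C)[k+1]\big).$$
Then $Z(Rq_{m*}F)=\Gamma(X_{n'm},\mathcal W)$ for all $m\le\infty$.

The space $\Omega^\infty(R\Gamma(X_{n'},\tau_{>k}\mathcal C)[k+1])$ is discrete. Hence $\tau_{\le k}\mathcal C\to\mathcal C$ induces an inclusion of components on the displayed spaces. It follows that $Z(\tau_{\le k}\mathcal C)\simeq Z(\mathcal C)$.

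The space of maps $F\to\mathcal C$ is the discrete set $\operatorname{Hom}(F,\mathcal H^0\mathcal C)$. The factorization in Theorem 3.3 is the identity on $\mathcal H^0=F$, so it is a factorization of objects under $F$. Applying $Z$ gives maps
$$Z(\tau_{\le k}Rq_{\infty*}F)\longrightarrow\Gamma(X_{n'\nu},\mathcal W)\longrightarrow\Gamma(X_\infty,\mathcal W)$$
whose composite is an equivalence. The second map is therefore surjective on $\pi_0$. ∎

**Proof of Theorem A.** By Proposition 2.3, we may replace $X_{\text{két}}$ by $X_\infty$.

(1) A map $S^{j-1}\to\operatorname{Map}(X_n,V)$ is a section of the constant sheaf $V^{S^{j-1}}$. Let $\mathcal V$ be the fibre of $V\to V^{S^{j-1}}$ over this section. Sections of $\mathcal V$ over $X_{nm}$ are extensions of the given map to $D^j\to\operatorname{Map}(X_{nm},V)$.

The sheaf $\mathcal V$ is small, and each stalk is empty or of the form $\Omega^j(V,v)$. Proposition 4.1 gives the required lift at level $nN_j$, where
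$$N_j=\prod_{1\le k\le d-j}\nu(e_{k+j},k).$$
This number divides $N$, and it equals $1$ for $j\ge d$.

(2) Choose a CW model of $\operatorname{Map}(X_\infty,V)$ and lift it one skeleton at a time. Suppose that the $(j-1)$-skeleton lifts at level $n$. By the proof of (1), the lift extends over all $j$-cells at the same level $nN_j$. The level stops changing when $j\ge d$. We obtain a section at level $N_0\cdots N_{d-1}$, which divides $N^d$.

(3) Every map from a sphere to $\varinjlim_n\operatorname{Map}(X_n,V)$ factors through some stage. By (1), $c_V$ has the lifting property, up to relative homotopy, for all inclusions $S^{j-1}\subset D^j$. So it is an equivalence.

For the statement about rank, use Remark 3.4 in the proof of Proposition 4.1. ∎

## 5. Optimality

Fix $e,d\ge1$. In this section $\Lambda=\mathbb Z/e$ and $J=\{0,\dots,d+1\}$. A *diagram* is a covariant functor on the poset of proper subsets $S\subsetneq J$, including the empty set. For a diagram of groups $G_\bullet$ and an abelian group $M$, put
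$$\mathbb H^*(G_\bullet,M)=H^*(\operatorname{hocolim}_S BG_S,M).$$

We first find the obstruction in a diagram of lattices, and then realize it by a log scheme.

### A diagram of lattices

For an abelian group $\Gamma$ and $S\subseteq J$, put
$$A_S(\Gamma)=\Big\{x\in\Gamma^S:\sum x_i=0\Big\}\subset\Gamma^J.$$
Note that $A_S(\mathbb Z)/N=A_S(\mathbb Z/N)$.

**Lemma 5.1.** *There is a class $c\in\mathbb H^d(A_\bullet(\mathbb Z),\Lambda)$ that comes from $\mathbb H^d(A_\bullet(\mathbb Z/N),\Lambda)$ only if $\nu(e,d)\mid N$.*

*Proof.* Let $D$ be the join of $d+2$ copies of the discrete set $\Gamma$. Its simplices are the families $(x_i)_{i\in J'}$ with $\emptyset\ne J'\subseteq J$ and $x_i\in\Gamma$. It has dimension $d+1$ and is $d$-connected.

Let $C\subset D$ consist of the $d$-skeleton and the top simplices with $\sum x_i=0$. Then $C$ is $(d-1)$-connected.

The group $A=A_J(\Gamma)$ acts on $C$ by translation. The simplices with index set $J\setminus S$ form a single orbit $A/A_S(\Gamma)$. Thus $C=\operatorname{hocolim}_S A/A_S(\Gamma)$, and its Borel construction is
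$$C_{hA}\simeq\operatorname{hocolim}_S BA_S(\Gamma),$$
naturally in $\Gamma$.

The exact sequence of the pair $(D,C)$ identifies $H^d(C,M)$ with the top-degree coboundaries on $D$ that vanish on $C$. These are the functions $\Gamma^J\to M$ that vanish on $A$ and are sums of functions each independent of some variable.

An $A$-invariant function has the form $f(\sum x_i)$ for a unique $f:\Gamma\to M$. Restriction from $C_{hA}$ to $C$ therefore gives a map
$$\theta:\mathbb H^d(A_\bullet(\Gamma),M)\to H^d(C,M)^A\hookrightarrow\operatorname{Fun}(\Gamma,M),$$
natural in $\Gamma$ and $M$.

Take $\Gamma=M=\mathbb Z$. For $1\le j\le d$, Vandermonde's identity writes $\binom{\sum x_i}{j}$ as a sum of products involving at most $j$ variables each. This function vanishes on $A$, so it defines a class $c_j\in H^d(C,\mathbb Z)^A$.

Since $A\cong\mathbb Z^{d+1}$, the Serre spectral sequence gives an exact sequence
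$$\mathbb H^d(A_\bullet(\mathbb Z),\mathbb Z)\to H^d(C,\mathbb Z)^A\xrightarrow{\ \delta\ }H^{d+1}(A,\mathbb Z)=\mathbb Z.$$
Multiplication by $2$ on $\Gamma$ acts on this sequence, and it acts on the last group by $2^{d+1}$.

The span of $c_1,\dots,c_d$ is the group of integer-valued polynomials of degree $\le d$ that vanish at $0$. On it the action is $f(x)\mapsto f(2x)$, with eigenvalues $2,\dots,2^d$. Since the target of $\delta$ is torsion-free, $\delta$ vanishes on this span.

Lift $c_d$ to $\mathbb H^d(A_\bullet(\mathbb Z),\mathbb Z)$, and let $c$ be the reduction of the lift modulo $e$. Then $\theta(c)$ is the function $\binom xd\bmod e$. If $c$ comes from $\Gamma=\mathbb Z/N$, this function is $N$-periodic, by naturality of $\theta$. Lemma 3.1 then gives $\nu(e,d)\mid N$. ∎

### Proof of Theorem B(2)

*Step 1: a toric variety.* For $S\subseteq J$ put
$$L_S=\Big\{(x,y)\in\mathbb Z^S\times\mathbb Z^S:\sum x_i=\sum y_i\Big\},\qquad L=L_J.$$
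The map $(x,y)\mapsto(x-y,y)$ identifies $L_S$ with $A_S(\mathbb Z)\oplus\mathbb Z^S$, naturally in $S$. So $A_\bullet(\mathbb Z)$ is a direct summand of $L_\bullet$.

Let $c'\in\mathbb H^d(L_\bullet,\Lambda)$ be the pullback of $c$. Restricting to the summand shows that $c'$ comes from $\mathbb H^d(L_\bullet/N,\Lambda)$ only if $\nu(e,d)\mid N$.

Let $\sigma_S\subset L_S\otimes\mathbb R$ be the cone where all coordinates are nonnegative. It is a face of $\sigma_J$, and it spans $L_S\otimes\mathbb R$. Let $W^S$ be the corresponding affine toric variety over $\mathbb C$, with torus $\mathbb T=L\otimes\mathbb G_m$. Put
$$W=\bigcup_{S\subsetneq J}W^S\subset W^J.$$
This variety is quasi-affine, and $W^S\cap W^{S'}=W^{S\cap S'}$. Give $W$ its toric log structure.

Multiplication by $h$ on $L$ induces a finite map $[h]:W\to W$. Let $X^{(h)}$ be the scheme $W$ with the log structure pulled back along $[h]$. These log schemes form an inverse system with strict finite transition maps. Its limit $Y$ is a qcqs fs log scheme.

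Write $\operatorname{pr}_h:Y\to W$ for the projection to the $h$-th term, and put $Y^S=\operatorname{pr}_1^{-1}(W^S)$.

*Step 2: an acyclicity statement.* Let $Z\subset W^S$ be a nonempty closed $\mathbb T$-stable subset. We claim that
$$R\Gamma(\operatorname{pr}_m^{-1}Z,\Lambda)=\Lambda\quad\text{for every }m.$$

The set $Z$ contains the closed orbit $O$ of $W^S$. A one-parameter subgroup in the relative interior of $\sigma_S$ gives a deformation retraction of $Z(\mathbb C)$ onto $O(\mathbb C)$. By Artin's comparison theorem, restriction is an isomorphism $H^*(Z,\Lambda)\to H^*(O,\Lambda)$.

We have $[h]^{-1}Z=Z$ as sets. Since $O$ is a torus, $[h]$ acts on $H^i(O,\Lambda)$ by $h^i$. The claim follows by passing to the limit over $h$ with (F2).

*Step 3: the root stacks of $Y$.* Let $G=\mathbb T[m]$, identified with $L/m$ by means of $\exp(2\pi i/m)$. By (F3), the $m$-th root stack of $W$ is $[W/G]$, mapping to $W$ by $[m]$. Hence $Y_m=Y\times_W[W/G]$.

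Since $[m]\circ\operatorname{pr}_m=\operatorname{pr}_1$, the map $\operatorname{pr}_m$ defines a section $Y\to Y_m$. This section is finite, because $Y_m\to Y$ has finite diagonal. It is surjective, because the geometric fibres of $Y_m\to Y$ have one point each.

The Čech nerve of a section is the nerve of its automorphism group scheme. Over $Y^S$, the $k$-th term is therefore
$$\coprod_{g\in G^k}\operatorname{pr}_m^{-1}\big(\operatorname{Fix}(g)\cap W^S\big),$$
where $\operatorname{Fix}(g)$ is the common fixed locus of $g_1,\dots,g_k$.

The closed orbit of $W^S$ has stabilizer $L_S\otimes\mathbb G_m$, and this contains the stabilizer of every point of $W^S$. So $\operatorname{Fix}(g)\cap W^S$ is nonempty exactly when $g\in(L_S/m)^k$. In that case Step 2 applies to it. Integral descent (Lemma 2.1) now identifies $R\Gamma((Y^S)_m,\Lambda)$ with the standard cochain complex of the group $L_S/m$.

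This identification is natural in $S$. It is also natural in $m$, because the sections $Y\to Y_m$ are compatible. Descent for the open cover of $Y$ by the $Y^{J\setminus\{i\}}$ gives
$$H^*(Y_m,\Lambda)=\mathbb H^*(L_\bullet/m,\Lambda).$$

Now pass to the colimit over $m$. The indexing poset is finite, and $\varinjlim_mH^*(L_S/m,\Lambda)=H^*(L_S,\Lambda)$ for each lattice $L_S$. The positive part of Theorem C gives
$$H^*(Y_{\text{két}},\Lambda)=\mathbb H^*(L_\bullet,\Lambda).$$
Thus $c'$ is a class on $Y_{\text{két}}$ that comes from $Y_N$ only if $\nu(e,d)\mid N$.

*Step 4: descent to finite type.* The class $c'$ comes from $Y_m$ for some $m$. Applying (F2) to the simplicial presentation $(Y\times_WW)\times G^\bullet$ of $Y_m$ gives
$$H^d(Y_m,\Lambda)=\varinjlim_hH^d\big((X^{(h)})_m,\Lambda\big).$$
So for some $X=X^{(h)}$, the class $c'$ is the pullback of a class $\alpha\in H^d(X_{\text{két}},\Lambda)$.

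If $\alpha$ comes from $X_N$, then $c'$ comes from $Y_N$, and so $\nu(e,d)\mid N$. The converse is Theorem B(1). ∎

## 6. The hypotheses of Theorem C

For the standard log point over $\mathbb C$, the $n$-th root stack is $[\operatorname{Spec}(\mathbb C[z]/z^n)/\mu_n]$. Its maps to any space $V$ form the ordinary mapping space $\operatorname{Map}(B\mu_n,V)$.

**Quasi-compactness is needed.** Let $X$ be a disjoint union of standard log points indexed by $i\ge1$, and let $V=B(\mathbb Q/\mathbb Z)$. On $\pi_0$, the map $c_V$ is
$$\varinjlim_n\prod_i\tfrac1n\mathbb Z/\mathbb Z\longrightarrow\prod_i\mathbb Q/\mathbb Z.$$
It misses $(1/i)_i$. This also shows that "bounded exponent" cannot be weakened to "torsion" in Theorem A(3).

**Truncation is needed.** The models are stated in [CSST2] to differ before completion; here is an explicit example. Let $X$ be the standard log point and $V=\mathbb Z\times BU$. On $\pi_0$, the comparison between (3) and (2) is the ring homomorphism
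$$M:=\varinjlim_nK^0(B\mu_n)\longrightarrow M':=\pi_0\Gamma(X_\infty,KU).$$
Let $t=1-\mathrm{sgn}\in K^0(B\mu_2)$. We show that $M'$ surjects onto its $t$-adic completion and $M$ does not. So the homomorphism is not an isomorphism.

Let $\widetilde X\to X_\infty$ be the $\mu_2$-torsor classified by $X_\infty\to X_2\to B\mu_2$. Then
$$\Gamma(X_\infty,KU)=\Gamma(\widetilde X,KU)^{h\mu_2}.$$
This is a limit, over the finite skeleta of $B\mu_2$, of spectra on which $t$ acts nilpotently. Hence $M'$ is derived $t$-complete, and it surjects onto $\varprojlim_k M'/t^kM'$ [St, Tag 091R].

By Atiyah's theorem [A], $K^0(B\mu_n)$ is the completed representation ring of $\mu_n$. Evaluating characters at a generator of $\mathbb Z_2(1)\subset\widehat{\mathbb Z}(1)$ gives a ring homomorphism
$$\chi:M\to\mathcal O:=\bigcup_i\mathbb Z_2[\zeta_i],$$
where $\zeta_i$ is a primitive $2^i$-th root of unity. We have $\chi(t)=2$, and the image contains every $\zeta_i$.

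If $M$ surjected onto its $t$-adic completion, there would be $w\in\mathcal O$ with
$$w\equiv\sum_{i<k}2^i\zeta_i\pmod{2^k\mathcal O}\quad\text{for all }k.$$
Choose $s\ge1$ with $w\in\mathbb Z_2[\zeta_s]$, and take $k=s+2$. Then $2^{s+1}\zeta_{s+1}$ is divisible by $2^{s+2}$ in the free $\mathbb Z_2$-module $\mathcal O/\mathbb Z_2[\zeta_s]$. This is impossible, because $\zeta_{s+1}$ belongs to a basis of that module.

This completes the proof of Theorem C. ∎

## References

- [A] M. F. Atiyah, *Characters and cohomology of finite groups*, Publ. Math. IHÉS 9 (1961).
- [BV] N. Borne, A. Vistoli, *Parabolic sheaves on logarithmic schemes*, Adv. Math. 231 (2012).
- [C] D. Carchedi, *On the étale homotopy type of higher stacks*, Higher Structures 5 (2021), 121–185.
- [CSST1] D. Carchedi, S. Scherotzke, N. Sibilla, M. Talpo, *Kato–Nakayama spaces, infinite root stacks and the profinite homotopy type of log schemes*, Geom. Topol. 21 (2017), 3093–3158.
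- [CSST2] D. Carchedi, S. Scherotzke, N. Sibilla, M. Talpo, *On the profinite homotopy type of log schemes*, arXiv:1905.06243.
- [DG] P. Deligne, A. Goncharov, *Groupes fondamentaux motiviques de Tate mixte*, Ann. Sci. ÉNS 38 (2005).
- [E] T. Ekedahl, *On minimal models in integral homotopy theory*, Homology Homotopy Appl. 4 (2002).
- [H] P. Haine, *Extended étale homotopy groups from profinite Galois categories*, arXiv:1812.11637.
- [HTT] J. Lurie, *Higher Topos Theory*, Ann. of Math. Studies 170 (2009).
- [I] L. Illusie, *An overview of the work of K. Fujiwara, K. Kato, and C. Nakayama on logarithmic étale cohomology*, Astérisque 279 (2002).
- [KSZ] D. Kubrak, G. Shuklin, A. Zakharov, *Derived binomial rings I: integral Betti cohomology of log schemes*, arXiv:2308.01110.
- [SAG] J. Lurie, *Spectral Algebraic Geometry*, 2018.
- [SGA4] M. Artin, A. Grothendieck, J.-L. Verdier, *Théorie des topos et cohomologie étale des schémas*, Lecture Notes in Math. 269, 270, 305.
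- [St] *The Stacks Project*.
- [T] M. Talpo, *The log homotopy exact sequence*, arXiv:2603.19998.
- [TV] M. Talpo, A. Vistoli, *Infinite root stacks and quasi-coherent sheaves on logarithmic schemes*, Proc. London Math. Soc. 116 (2018).
- [Z] Ś. Ząbek, *Sur la périodicité modulo m des suites de nombres $\binom nk$*, Ann. Univ. Mariae Curie-Skłodowska Sect. A 10 (1956).
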